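\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\domdim}{domdim}
\newcommand{\Pf}{\mathcal{P}^{\infty}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}
\title[Undecidability in tilting and silting theory]{Undecidability of finiteness conditions for tilting modules and silting objects}
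\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 16G10, 18G80, 03D35}
\keywords{tilting modules, silting-discreteness, cotorsion pairs, Post correspondence problem}

\begin{abstract}
We show that two basic finiteness conditions on bounded hereditary cotorsion pairs are algorithmically undecidable. First, over any infinite finitely generated field for which the generalized Nakayama conjecture fails, no algorithm decides whether a finite dimensional algebra has finitely many basic tilting modules, even for algebras of bounded dimension. Secondly, over every field, no algorithm decides whether a finitely presented graded algebra with two vertices is silting-discrete.
\end{abstract}
\maketitle

\section{Introduction}

Auslander and Reiten (\cite{AR91}) related tilting modules to cotorsion pairs, and silting subcategories bear a similar relation to co-$t$-structures. Adachi and Tsukamoto (\cite{AT}) unified the two theories by a bijection between silting subcategories and bounded hereditary cotorsion pairs in an extriangulated category. The classification of such cotorsion pairs thus becomes a problem about the poset of silting subcategories. The first questions about this poset are whether it is finite and whether its intervals are finite. We prove that neither question admits an effective answer. Both proofs encode an instance $\Pi$ of the Post correspondence problem. We write $\ell(\Pi)$ for the length of a shortest solution of $\Pi$, and $\ell(\Pi)=\infty$ if there is none.

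Our first result concerns the exact category $\Pf(A)$ of modules of finite projective dimension over a finite dimensional algebra $A$. Its silting subcategories correspond to basic tilting modules of finite projective dimension. We work over an infinite finitely generated field for which the generalized Nakayama conjecture fails (see Condition \ref{cond}). By the recent preprints \cite{OA1,OA2}, the field $\mathbb{F}_2(q,H_1,H_2)$ is an example.

\begin{theorem}[Theorem \ref{thmA} and Corollary \ref{corA}]\label{mthm1}
Let $k$ be a field satisfying Condition \ref{cond}. From $\Pi$, one can compute a finite dimensional $k$-algebra with exactly $\ell(\Pi)+2$ basic tilting modules. The following properties of a finite dimensional $k$-algebra $A$ are undecidable, even if $\dim_kA$ is bounded by a suitable constant.
\begin{itemize}
\item[(1)] $A$ has finitely many basic tilting modules.
\item[(2)] $\Pf(A)$ has finitely many bounded hereditary cotorsion pairs.
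\item[(3)] $\Pf(A)$ is contravariantly finite.
\item[(4)] $A$ has finite dominant dimension.
\end{itemize}
\end{theorem}

The link between infinite families of tilting modules and the generalized Nakayama conjecture is due to Happel and Unger (\cite{HU98}). Theorem \ref{mthm1} shows that one counterexample to the conjecture, whatever its form, makes the finiteness problem unsolvable. The proof uses Paterson's encoding of words by matrices (\cite{Pa}), the twisting of syzygies by automorphisms familiar from \cite{Sc}, and the two-fold trivial extension as employed by Enomoto and Marczinzik (\cite{EM}). They show that this extension preserves the vanishing of certain Ext groups. We also need to detect a failure of vanishing, and we determine the degree in which it occurs.

Our second result concerns silting-discreteness, introduced by Aihara (\cite{A}). This is the finiteness of all intervals of silting objects, and it guarantees that silting mutation is transitive. General criteria were given in \cite{AM,AMY}, and its behavior under standard constructions was studied in \cite{AH}. It has been characterized for graded path algebras in \cite{F} and for graded (skew-)gentle algebras in \cite{CJSW}. The next theorem rules out an effective criterion for graded algebras in general, already in the smallest non-trivial rank.

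\begin{theorem}[Theorem \ref{thmB}]\label{mthm2}
Let $k$ be any field. From $\Pi$, one can compute a finite presentation of a graded $k$-algebra $A$ with two vertices and finite dimensional homogeneous components such that $\per A$ is silting-discrete if and only if $\Pi$ has no solution. In particular, silting-discreteness is undecidable for such algebras.
\end{theorem}

The proof identifies silting-discreteness with the regularity of a central element. Undecidable problems about finitely presented graded algebras go back to Anick (\cite{An}), and we give a direct construction of the one we need. Theorem \ref{mthm2} does not use \cite{OA1,OA2}. Its algebras are infinite dimensional, and we do not settle whether silting-discreteness is decidable for finite dimensional algebras.

\section{Preliminaries}

Let $k$ be a field and $\DD:=\Hom_k(-,k)$. Modules are right modules unless stated otherwise, and modules over finite dimensional algebras are finitely generated. We count objects up to isomorphism and put $\inf\emptyset:=\infty$.

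\subsection{Tilting modules}
Let $A$ be a finite dimensional algebra. A module $T$ is \emph{tilting} if $\pd T<\infty$, $\Ext^i_A(T,T)=0$ for all $i>0$, and $A$ has a finite coresolution by modules in $\add T$. We write $T\ge U$ if $\Ext^i_A(T,U)=0$ for all $i>0$. The \emph{dominant dimension} $\domdim A$ is the number of consecutive projective terms at the beginning of the minimal injective coresolution of $A$. We use the following known results.

\begin{proposition}\label{known1}
Let $A$ and $\Lambda$ be finite dimensional algebras.
\begin{itemize}
\item[(1)] \textnormal{\cite[Propositions 5.4, 5.5 and Theorem 5.7]{AT}} Basic tilting $A$-modules correspond bijectively to silting subcategories of $\Pf(A)$, and hence to bounded hereditary cotorsion pairs in $\Pf(A)$.
\item[(2)] \textnormal{\cite[Lemma 5.3]{AT}} If $T$ and $U$ are tilting and $T\in\add U$, then $\add T=\add U$.
\item[(3)] \textnormal{\cite{HU05}} The poset of basic tilting $A$-modules has a minimal element if and only if $\Pf(A)$ is contravariantly finite in the category of $A$-modules.
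\item[(4)] \textnormal{\cite[Lemma 3]{Mu}} For a generator-cogenerator $V$ over $\Lambda$, we have
\[
\domdim\End_\Lambda(V)=1+\inf\{i\ge1\mid\Ext^i_\Lambda(V,V)\ne0\}.
\]
\end{itemize}
\end{proposition}

\subsection{Silting objects}
Let $\mathcal{T}$ be a Hom-finite Krull--Schmidt triangulated category. Put $H^j(X,Y):=\mathcal{T}(X,Y[j])$, and write $X\ge Y$ if $H^j(X,Y)=0$ for all $j>0$. An object $T$ is \emph{silting} if $T\ge T$ and $T$ generates $\mathcal{T}$ as a thick subcategory. We call $\mathcal{T}$ \emph{silting-discrete} if it has a silting object $T$ such that, for every $n>0$, only finitely many basic silting objects $U$ satisfy $T\ge U\ge T[n]$. This does not depend on $T$ by \cite[Proposition 3.8]{A}.

Let $X\oplus Y$ be basic silting with $Y$ indecomposable. If $Y\to X'\to Y'\to Y[1]$ is a triangle whose first map is a left $\add X$-approximation, then the basic part of $X\oplus Y'$ is silting. It is called an \emph{irreducible left mutation} of $X\oplus Y$ (see \cite{AI}).

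\begin{proposition}\label{known2}
Let $T$ and $U$ be basic silting objects of $\mathcal{T}$.
\begin{itemize}
\item[(1)] \textnormal{\cite[Proposition 2.36]{AI}} If $T>U$, then some irreducible left mutation $T'$ of $T$ satisfies $T>T'\ge U$.
\item[(2)] \textnormal{\cite{IJY}} The basic silting objects between $T$ and $T[1]$ correspond bijectively to basic support $\tau$-tilting $\End(T)$-modules.
\end{itemize}
\end{proposition}

\subsection{The Post correspondence problem}
An \emph{instance} is a list $\Pi=((u_1,v_1),\dots,(u_r,v_r))$ of pairs of words in the alphabet $\{0,1\}$. For a word $w=i_1\cdots i_n$ in $\{1,\dots,r\}$, put $|w|:=n$, $u_w:=u_{i_1}\cdots u_{i_n}$ and $v_w:=v_{i_1}\cdots v_{i_n}$. A non-empty word $w$ with $u_w=v_w$ is a \emph{solution}. We always assume $u_i\ne v_i$ for all $i$, since otherwise there is an obvious solution. Hence $\ell(\Pi)\ge2$.

\begin{proposition}[\cite{Po,Ne}]\label{pcp}
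No algorithm decides whether an instance has a solution. This remains true for instances with $r=5$.
\end{proposition}

\section{Finiteness of the set of tilting modules}

In this section, we prove Theorem \ref{mthm1}. All algebras in this section are finite dimensional. We first express the number of tilting modules over certain algebras by the dominant dimension. We then realize $\ell(\Pi)$ as the first non-vanishing degree of an Ext group, and transfer this degree to the dominant dimension.

\subsection{Algebras with one non-injective indecomposable projective module}
The tilting modules below are the canonical tilting modules considered in \cite{CX}. We include a proof that there are no others.

\begin{proposition}\label{count}
Assume $\add A=\add(Q\oplus P)$, where $Q$ is injective and $P$ is indecomposable and not injective. Put $d:=\domdim A$ and $T_n:=Q\oplus\Omega^{-n}P$. Then the basic tilting modules are the basic parts of the $T_n$ for the integers $0\le n\le d$. They form a chain $T_0>T_1>\cdots$ with $d+1$ elements.
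\end{proposition}

\begin{proof}
For $n\le d$, the minimal injective coresolution of $P$ gives an exact sequence
\[
0\to P\to I^0\to\cdots\to I^{n-1}\to\Omega^{-n}P\to0
\]
with $I^j\in\add Q$. Since $P$ is not injective, we have $\pd T_n=n$. For $n\le m\le d$ and $i>0$, we obtain $\Ext^i_A(T_n,\Omega^{-m}P)\cong\Ext_A^{i+m}(T_n,P)=0$. Hence the $T_n$ are tilting and form a strictly decreasing chain.

Let $T$ be tilting. Write $T=Q'\oplus X$, where $Q'\in\add Q$ and $X$ has no non-zero summand in $\add Q$. By Proposition \ref{known1}(2), it suffices to show $X\in\add T_n$ for some $n\le d$. This is clear if $X$ is projective. Otherwise, let $0\to P_n\to\cdots\to P_0\to X\to0$ be a minimal projective resolution with differential $\partial$, where $n\ge1$ and $P_n\ne0$. By minimality, $P_n\in\add P$. Let $b$ be the least index with $P_b\notin\add Q$.

Suppose $b<n$, and choose a non-radical map $g_n\colon P_n\to P_b$. Since $P_0,\dots,P_{b-1}$ are injective, exactness yields successively maps $g_j\colon P_j\to P_{j-n+b}$ with $g_j\partial=\partial g_{j+1}$ for $j=n-1,\dots,n-b$. These maps define an element of $\Ext^{n-b}_A(X,X)$. It is non-zero, because all components of a null-homotopic map between minimal complexes are radical. This is a contradiction.

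Thus $b=n$, and the resolution is the beginning of an injective coresolution of $P_n$ by projective modules. Therefore $n\le d$ and $X\in\add T_n$.
\end{proof}

\subsection{Solutions and extension groups}
Assume that $k$ is infinite and finitely generated over its prime field. Put $t:=2$ in characteristic zero, and let $t\in k$ be transcendental over the prime field otherwise. For a word $u=c_1\cdots c_m$ in $\{0,1\}$, put
\[
[u]:=\sum_{j=1}^m c_jt^{m-j},\qquad\langle u\rangle:=t^m+[u].
\]
Then $u\mapsto\langle u\rangle$ is injective and $\langle u'u\rangle=t^{|u|}\langle u'\rangle+[u]$. Given $\Pi$, define automorphisms of $V:=k^3$ by
\[
g_i(x,y,z):=(t^{|u_i|}x+[u_i]z,\ t^{|v_i|}y+[v_i]z,\ z)\qquad(1\le i\le r).
\]
Put $\xi_w:=(\langle u_w\rangle,\langle v_w\rangle,1)$ and $\varphi(x,y,z):=x-y$. Then $g_i\xi_w=\xi_{wi}$, and $\varphi(\xi_w)=0$ if and only if $u_w=v_w$.

Let $K:=\left[\begin{smallmatrix}k&V\\0&k\end{smallmatrix}\right]$ with diagonal idempotents $e_1,e_2$. For $0\ne\xi\in V$, let $M_\xi$ be the cokernel of the left multiplication $\xi\colon e_2K\to e_1K$. Let $N$ be the $K$-module with $Ne_1=Ne_2=k$ on which $V$ acts through $\varphi$. Each $g_i$ induces an automorphism of $K$. Let $K_i$ be the bimodule $K$ with left action twisted by this automorphism, so that $M_\xi\otimes_KK_i\cong M_{g_i\xi}$. Consider the trivial extension
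\[
B:=K\ltimes(K_1\oplus\cdots\oplus K_r).
\]
We view $K$-modules as $B$-modules through the projection $B\to K$, and put $M:=\bigoplus_{i=1}^rM_{\xi_i}$.

\begin{lemma}\label{gadget}
We have $\inf\{n\ge0\mid\Ext^n_B(M,N)\ne0\}=\ell(\Pi)-1$.
\end{lemma}

\begin{proof}
For a $K$-module $X$, there is an exact sequence of $B$-modules
\[
0\to\bigoplus_{i=1}^rX\otimes_KK_i\to X\otimes_KB\to X\to0.
\]
Since $B$ is projective as a left $K$-module, $\Ext^n_B(X\otimes_KB,N)\cong\Ext^n_K(X,N)$. The induced map $\Ext^n_B(X,N)\to\Ext^n_K(X,N)$ is restriction along $K\to B$. It is surjective, since restriction along $B\to K$ gives a section. The long exact sequence therefore breaks into short exact sequences, and induction on $n$ gives
\[
\Ext^n_B(M,N)\cong\bigoplus_{|w|\ge1}\Ext_K^{n+1-|w|}(M_{\xi_w},N).
\]
The groups $\Ext^*_K(M_\xi,N)$ are the cohomology of $\varphi(\xi)\colon k\to k$, placed in degrees $0$ and $1$. Hence exactly the solutions $w$ contribute, and they do so in degrees $|w|-1$ and $|w|$.
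\end{proof}

\subsection{Passing to self-injective algebras}
The first lemma of this subsection is a standard comparison with an idempotent subalgebra (cf.\ \cite{APT}).

\begin{lemma}\label{corner}
Let $E$ be a basic algebra, $f$ a primitive idempotent and $S$ the top of $fE$. Put $e:=1-f$, $\Gamma:=eEe$ and $W:=fEe$.
\begin{itemize}
\item[(1)] Let $X$ be an $E$-module with $n:=\inf\{i\ge0\mid\Ext^i_E(S,X)\ne0\}\ge2$. Then
\[
\inf\{i\ge1\mid\Ext^i_\Gamma(W,Xe)\ne0\}=n-1.
\]
\item[(2)] If $\Ext^i_E(S,E)=0$ for all $i\ge0$, then $W$ is an indecomposable non-projective $\Gamma$-module with $\Ext^i_\Gamma(W,W\oplus\Gamma)=0$ for all $i>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication gives a natural map $\theta_X\colon Xf\to\Hom_\Gamma(W,Xe)$. If $I$ is injective and $\Hom_E(S,I)=0$, then $I\in\add\DD(Ee)$. In this case, $Ie$ is injective over $\Gamma$ and $\theta_I$ is bijective.

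(1) Let $I^\bullet$ be a minimal injective coresolution of $X$ and put $X_j:=\Omega^{-j}X$. The preceding observation applies to $I^j$ for $j<n$. By left exactness, $\theta_{X_j}$ is bijective for $j\le n-2$. Moreover, dimension shifting gives $\Ext^i_\Gamma(W,Xe)\cong\Cok\theta_{X_i}$ for $1\le i\le n-1$. This proves the required vanishing.

If $n<\infty$, the snake lemma for $0\to X_{n-1}\to I^{n-1}\to X_n\to0$ gives $\Cok\theta_{X_{n-1}}\cong\Ker\theta_{X_n}$. This kernel is non-zero, since $S$ embeds in $X_n$ and $Se=0$.

(2) The vanishing follows from (1), as $Ee=W\oplus\Gamma$. Since $\theta_{fE}$ is bijective, $\End_\Gamma(W)\cong fEf$ is local. Since $\theta_{eE}$ is bijective, every map $W\to\Gamma$ is given by an element of $eEf$. If $W$ were projective, we would obtain $f\in fEeEf$. This contradicts $Se=0$ and $Sf\ne0$.
\end{proof}

For a module $Y$ over an algebra $\Gamma$, let $\Gamma[Y]:=\left[\begin{smallmatrix}k&Y\\0&\Gamma\end{smallmatrix}\right]$ be the one-point extension, and let $\omega$ be the idempotent of the corner $k$. We identify $\Gamma$-modules with the $\Gamma[Y]$-modules annihilated by $\omega$. Projective $\Gamma$-modules remain projective, and so
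\begin{equation}\label{onept}
\Ext^i_{\Gamma[Y]}(X,X')\cong\Ext^i_\Gamma(X,X'(1-\omega))
\end{equation}
for a $\Gamma$-module $X$ and a $\Gamma[Y]$-module $X'$.

The next lemma turns an extension of $W$ by an arbitrary module into a self-extension. The extra summand $W$ in the one-point extension is what makes the non-vanishing visible.

\begin{lemma}\label{selfinj}
Let $W$ be an indecomposable non-projective $\Gamma$-module with $\Ext^i_\Gamma(W,W\oplus\Gamma)=0$ for all $i>0$. Let $Y$ be a $\Gamma$-module and $m:=\inf\{i\ge1\mid\Ext^i_\Gamma(W,Y)\ne0\}$. Put
\[
\Gamma':=\Gamma[Y\oplus W],\qquad
\Lambda:=\begin{bmatrix}\Gamma'&\DD\Gamma'\\ \DD\Gamma'&\Gamma'\end{bmatrix},\qquad
Z:=W\otimes_{\Gamma'}\varepsilon_1\Lambda,
\]
where products of off-diagonal entries are zero and $\varepsilon_1,\varepsilon_2$ are the diagonal idempotents of $\Lambda$. Then $\Lambda$ is self-injective, $Z$ is indecomposable and non-projective, and
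\[
\inf\{i\ge1\mid\Ext^i_\Lambda(Z,Z)\ne0\}=m+1.
\]
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is the two-fold trivial extension of $\Gamma'$, which is self-injective (see \cite[Section 3]{EM}). We have $Z\varepsilon_1=W$, and $Z\varepsilon_2=W\otimes_{\Gamma'}\DD\Gamma'\cong\DD\Hom_{\Gamma'}(W,\Gamma')$ is a $\Lambda$-submodule of $Z$. By adjunction, $\End_\Lambda(Z)\cong\End_\Gamma(W)$ is local. If $Z$ were projective, it would lie in $\add\varepsilon_1\Lambda$, and then $W=Z\varepsilon_1$ would be projective.

Put $L_q:=\Tor_q^{\Gamma'}(W,\varepsilon_1\Lambda)$. For $q>0$, this $\Lambda$-module is annihilated by $\varepsilon_1$. As a module over $\varepsilon_2\Lambda\varepsilon_2=\Gamma'$, it is $\DD\Ext^q_{\Gamma'}(W,\Gamma')$. By \eqref{onept}, we have
\[
L_q(1-\omega)\cong\DD\Ext^q_\Gamma(W,\Gamma)=0,\qquad
L_q\omega\cong\DD\Ext^q_\Gamma(W,Y)\qquad(q>0).
\]
Thus $L_q=0$ for $0<q<m$. If $m<\infty$, then $L_m$ is a non-zero direct sum of copies of the simple $\Gamma'$-module $S_\omega$ at $\omega$.

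Consider the change of rings spectral sequence
\[
\Ext^p_\Lambda(L_q,Z)\Longrightarrow\Ext^{p+q}_{\Gamma'}(W,W),
\]
whose abutment vanishes in positive degrees. It gives $\Ext^i_\Lambda(Z,Z)=0$ for $1\le i\le m$. For $m<\infty$, it also gives an injection
\[
\Hom_\Lambda(L_m,Z)\hookrightarrow\Ext^{m+1}_\Lambda(Z,Z).
\]
It remains to show that $S_\omega$ embeds in $Z\varepsilon_2$. Equivalently, the top of the left $\Gamma'$-module $\Hom_{\Gamma'}(W,\Gamma')$ must be non-zero at $\omega$. That component of the top is $\Hom_\Gamma(W,Y\oplus W)$ modulo the maps factoring through projective $\Gamma$-modules. Since $W$ is not projective, the inclusion of the summand $W$ has non-zero class.
\end{proof}

\subsection{The undecidability theorem}
We impose the following condition on the base field.

\begin{condition}\label{cond}
The field $k$ is infinite and finitely generated over its prime field. Moreover, there are a basic finite dimensional $k$-algebra $E_0$ and a simple $E_0$-module $S_0$ such that $\Ext^i_{E_0}(S_0,E_0)=0$ for all $i\ge0$.
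\end{condition}

The second requirement is the failure of the generalized Nakayama conjecture over $k$. By \cite{AR75}, it holds if some $k$-algebra $C$ has a non-projective module $X$ with $\Ext^i_C(X,X\oplus C)=0$ for all $i>0$. Such a pair over $\mathbb{F}_2(q,H_1,H_2)$ is constructed in \cite{OA1}; see also \cite{OA2}. Arithmetic in a finitely generated field is effective, and algebras are given as input by their structure constants.

\begin{theorem}\label{thmA}
Assume Condition \ref{cond}. There is an algorithm which assigns to each instance $\Pi$ a finite dimensional $k$-algebra $A_\Pi$ with the following properties.
\begin{itemize}
\item[(1)] $\dim_kA_\Pi$ is bounded in terms of the number $r$ of pairs in $\Pi$.
\item[(2)] $\domdim A_\Pi=\ell(\Pi)+1$.
\item[(3)] The basic tilting $A_\Pi$-modules form a chain $T_0>T_1>\cdots$ with $\ell(\Pi)+2$ elements.
\end{itemize}
\end{theorem}

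\begin{proof}
Put $\ell:=\ell(\Pi)$ and fix $E_0,S_0$. Take $B,M,N$ as in Lemma \ref{gadget}. Let $B':=B[M]$ and let $S_1$ be the simple module at the extension vertex. The exact sequence $0\to M\to\omega B'\to S_1\to0$ and \eqref{onept} give
\[
\Hom_{B'}(S_1,N)=0,\qquad\Ext^i_{B'}(S_1,N)\cong\Ext^{i-1}_B(M,N)\quad(i\ge1).
\]
Thus $\Ext^*_{B'}(S_1,N)$ first becomes non-zero in degree $\ell$.

Put $E:=E_0\otimes_kB'$, $S:=S_0\otimes_kS_1$ and $X:=\DD E_0\otimes_kN$. Since the semisimple quotient of $B'$ is $k^3$, the algebra $E$ is basic and $S$ is simple. By the K\"unneth formula,
\[
\Ext^*_E(S,E)=0,\qquad
\Ext^i_E(S,X)\cong\Hom_{E_0}(S_0,\DD E_0)\otimes_k\Ext^i_{B'}(S_1,N).
\]
Since $\ell\ge2$, both parts of Lemma \ref{corner} apply. They yield $\Gamma$, $W$ and $Y:=Xe$ satisfying the assumptions of Lemma \ref{selfinj} with $m=\ell-1$. Let $\Lambda$ and $Z$ be as in that lemma, and define
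\[
A_\Pi:=\End_\Lambda(\Lambda\oplus Z).
\]
The first non-zero positive self-extension of $\Lambda\oplus Z$ has degree $\ell$. Hence (2) follows from Proposition \ref{known1}(4).

The projective $A_\Pi$-module $Q:=\Hom_\Lambda(\Lambda\oplus Z,\Lambda)$ is injective, and $P:=\Hom_\Lambda(\Lambda\oplus Z,Z)$ is indecomposable. Moreover, $P$ is not injective, because the injective hull of $Z$ induces a non-split monomorphism out of $P$. Hence (3) follows from Proposition \ref{count}.

All the steps are effected by linear algebra over $k$, starting from $\Pi$ and the fixed data $E_0,S_0$. The dimensions of $B,M,N$ depend only on $r$, which gives (1).
\end{proof}

\begin{corollary}\label{corA}
Assume Condition \ref{cond}. There is a constant $c$ such that each of the properties \textnormal{(1)--(4)} in Theorem \ref{mthm1} is undecidable for $k$-algebras of dimension at most $c$. Among those algebras of dimension at most $c$ which have finitely many basic tilting modules, their number is not bounded by any computable function of the structure constants.
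\end{corollary}

\begin{proof}
Choose $c$ as in Theorem \ref{thmA}(1) for $r=5$. By Theorem \ref{thmA} and Proposition \ref{known1}(1),(3), each of the four properties holds for $A_\Pi$ if and only if $\Pi$ has a solution. A computable bound on the number of tilting modules would give a computable bound on the length of a shortest solution. Hence both assertions follow from Proposition \ref{pcp}.
\end{proof}

\section{Silting-discreteness of graded algebras}

In this section, we prove Theorem \ref{mthm2} over an arbitrary field $k$. A \emph{graded algebra} is an algebra $A=\bigoplus_{i\ge0}A_i$ with $\dim_kA_i<\infty$ for all $i$. It is \emph{connected} if $A_0=k$. We regard $A$ as a dg algebra with zero differential and with $A_i$ in cohomological degree $-i$. Its perfect derived category $\per A$ is then Hom-finite and Krull--Schmidt, and $A$ is a silting object.

\subsection{Silting objects and regular central elements}
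Let $R$ be a connected graded algebra and $a\in R_1$ a non-zero central element. Put
\[
I:=\{x\in R\mid ax=0\},\qquad\overline{R}:=R/aR,\qquad
A:=\begin{bmatrix}\overline{R}&\overline{R}\\0&R\end{bmatrix}.
\]
Note that $I_0=0$. Let $Q$ and $P$ be the first and second rows of $A$. Then
\[
H^*(P,P)=R,\qquad H^*(Q,Q)=H^*(P,Q)=\overline{R},\qquad H^*(Q,P)=0.
\]
Complete the map $P\to Q$ given by $1\in\overline{R}$ to a triangle
\begin{equation}\label{tri1}
P\to Q\to M\xrightarrow{\pi}P[1].
\end{equation}
The map $H^*(P,P)\to H^*(P,Q)$ is surjective with kernel $aR$. Hence composition with $\pi$ identifies $H^j(P,M)$ with $(aR)_{-j-1}$. Let $\alpha\colon P[2]\to M$ correspond to $a$, and form a triangle
\begin{equation}\label{tri2}
P[2]\xrightarrow{\alpha}M\to N\to P[3].
\end{equation}

\begin{lemma}\label{table}
The following statements hold.
\begin{itemize}
\item[(1)] $H^*(Q,P)=H^*(M,Q)=0$, and $H^j(P,Q)=H^j(Q,M)=H^j(M,N)=0$ for $j>0$.
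\item[(2)] $H^j(P,M)=0$ for $j>-2$, $H^j(M,P)=0$ for $j>1$, and $H^j(N,P)=0$ for $j>3$.
\item[(3)] $H^j(P,N)\cong I_{-j-3}$ and $H^j(N,M)\cong I_{-j}$.
\item[(4)] Each $X\in\{P,Q,M,N\}$ satisfies $H^0(X,X)=k$ and $H^j(X,X)=0$ for $j>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $H^*(Q,Q)\to H^*(P,Q)$ is bijective, so $H^*(M,Q)=0$. Together with $H^*(Q,P)=0$, the triangle \eqref{tri1} gives
\[
H^j(Q,M)\cong\overline{R}_{-j},\qquad H^j(M,P)\cong R_{1-j},\qquad H^j(M,M)\cong R_{-j}.
\]
Under the last isomorphism, $u\in H^*(M,M)$ corresponds to the element $x\in R$ with $\pi u=x\pi$.

Up to signs and shifts, both maps
\[
\alpha_*\colon H^*(P,P[2])\to H^*(P,M),\qquad
\alpha^*\colon H^*(M,M)\to H^*(P[2],M)
\]
are therefore the multiplication $R\to aR$ by $a$. They are surjective with kernel $I$, and \eqref{tri2} gives (3). The same triangle gives exact sequences
\begin{gather*}
H^{j-3}(P,P)\to H^j(N,P)\to H^j(M,P),\\
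H^j(M,M)\to H^j(M,N)\to H^{j+3}(M,P),\\
H^{j-3}(P,N)\to H^j(N,N)\to H^j(M,N).
\end{gather*}
The first sequence completes (2). The second completes (1) and shows $\dim_kH^0(M,N)\le1$. In the third, the left term is $I_{-j}$, which vanishes for $j\ge0$. Finally, $N\ne0$ because $H^*(Q,N)\cong\overline{R}$. This proves (4).
\end{proof}

\begin{proposition}\label{crit}
The following statements hold.
\begin{itemize}
\item[(1)] If $I=0$, then $\per A$ is silting-discrete. Its basic silting objects are the shifts of
\begin{equation}\label{list}
\begin{gathered}
P\oplus Q[s],\quad Q\oplus M[s],\quad M\oplus N[s],\quad N\oplus P[s+3]\qquad(s\ge0),\\
M\oplus P[1],\quad M\oplus P[2].
\end{gathered}
\end{equation}
\item[(2)] Assume $I\ne0$, and let $m$ be the least integer with $I_m\ne0$. Then $T:=P\oplus N[-m-3]$ is silting, and $\End(T)$ is the path algebra of the Kronecker quiver with $\dim_kI_m$ arrows. If $\dim_kI_m\ge2$, then $\per A$ is not silting-discrete.
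\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{tri1} and \eqref{tri2}, any two of $P,Q,M$ generate $\per A$, and so do any two of $P,M,N$.

(1) By Lemma \ref{table}, the objects in \eqref{list} are silting. Let $\mathcal{S}$ be the set of their shifts. For each $X\in\{P,Q,M,N\}$, the objects $Y$ with $X\oplus Y\in\mathcal{S}$ are listed in the following table.
\[
\begin{array}{c|l}
X&Y\\ \hline
P&\dots,\ N[-4],\ N[-3],\ M[-2],\ M[-1],\ Q,\ Q[1],\ \dots\\
Q&\dots,\ P[-1],\ P,\ M,\ M[1],\ \dots\\
M&\dots,\ Q[-1],\ Q,\ P[1],\ P[2],\ N,\ N[1],\ \dots\\
N&\dots,\ M[-1],\ M,\ P[3],\ P[4],\ \dots
\end{array}
\]
Two consecutive entries $Y,Y'$ of a row fit into a triangle $Y\to X'\to Y'\to Y[1]$ with $X'\in\{0,X\}$. Indeed, either $Y'=Y[1]$, or a rotation of \eqref{tri1} or \eqref{tri2} is such a triangle. Since $H^1(Y',X)=0$, the map $Y\to X'$ is a left $\add X$-approximation. Hence $\mathcal{S}$ is closed under irreducible left mutations.

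Fix $n\ge0$ and $X\in\{P,Q,M,N\}$. As $A$ is a generator, there are $i,i'$ with $H^i(A,X)\ne0$ and $H^{i'}(X,A)\ne0$. The condition $A[-n]\ge X[s]\ge A[n]$ then forces $i-n\le s\le n-i'$. Thus only finitely many members of $\mathcal{S}$ lie between $A[-n]$ and $A[n]$.

Let $U$ be any basic silting object, and choose $n$ with $A[-n]\ge U\ge A[n]$. If $U\notin\mathcal{S}$, then Proposition \ref{known2}(1) yields an infinite chain $A[-n]>U_1>U_2>\cdots$ in $\mathcal{S}$ with $U_i\ge U$ for all $i$. This contradicts the preceding paragraph. Hence $\mathcal{S}$ contains all basic silting objects, and (1) follows.

(2) We have $m\ge1$. By Lemma \ref{table},
\[
H^j(P,N[-m-3])\cong I_{m-j},\qquad H^j(N[-m-3],P)=0\quad(j\ge0).
\]
Together with Lemma \ref{table}(4), this shows that $T$ is silting and has the stated endomorphism algebra. A Kronecker algebra with at least two arrows has infinitely many basic tilting modules of projective dimension at most one. Hence the last assertion follows from Proposition \ref{known2}(2).
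\end{proof}

\subsection{Solutions and zero divisors}
Fix an instance $\Pi$, and let $L$ be the maximal length of the words $u_i,v_i$. Let $C$ be the monoid algebra of the direct product of free monoids
\[
\{x_1,\dots,x_r\}^*\times\{0,1\}^*\times\{z\}^*,
\]
graded by total length. Define elements of degree $L+1$ by
\[
\lambda_i:=(x_i,u_i,z^{L-|u_i|}),\qquad\mu_i:=(x_i,v_i,z^{L-|v_i|}).
\]
For $w=i_1\cdots i_n$, write $\lambda_w:=\lambda_{i_1}\cdots\lambda_{i_n}$, and use the same convention for other indexed families. Then $\lambda_w=\mu_w$ if and only if $u_w=v_w$.

Let $F:=k\langle y_1,\dots,y_r,c\rangle/(cy_1,\dots,cy_r,c^2)$ with $\deg y_i=L+1$ and $\deg c=1$. It has a basis consisting of the elements $y_w$ and $y_wc$. Let $G$ be the $(C,F)$-bimodule generated by $h_1,h_2$ in degree $1$ with relations
\begin{equation}\label{relG}
h_1y_i=\lambda_ih_1,\qquad h_2y_i=\mu_ih_2,\qquad h_1c=h_2c.
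\end{equation}
As a left $C$-module, $G$ is free on $h_1$, $h_2$ and $h_3:=h_1c$. Indeed, these elements generate $G$, and \eqref{relG} together with $h_3y_i=h_3c=0$ defines a right $F$-action on the free $C$-module of rank three.

The right ideal $J:=\bigoplus_{i=1}^ry_iF$ is a free $F$-module. Define an $F$-linear map $\psi\colon J\to G$ by $\psi(x):=(h_1-h_2)x$.

\begin{lemma}\label{kernel}
The elements $y_wc$, where $w$ runs over the solutions of $\Pi$, form a basis of $\Ker\psi$.
\end{lemma}

\begin{proof}
For a non-empty word $w$, we have
\[
\psi(y_w)=\lambda_wh_1-\mu_wh_2,\qquad\psi(y_wc)=(\lambda_w-\mu_w)h_3.
\]
The monomials $\lambda_w$ and $\mu_w$ have first component $x_w$. Hence the non-zero elements among these images are linearly independent, and the assertion follows.
\end{proof}

We convert this kernel into the annihilator of a central element.

\begin{proposition}\label{central}
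From $\Pi$, one can compute a finite presentation of a connected graded algebra $R$ and a non-zero central element $a\in R_1$ whose annihilator is isomorphic to $(\Ker\psi)^{\oplus2}$, up to a shift of degrees.
\end{proposition}

\begin{proof}
We first define an algebra $\Theta$ by a quiver with vertices $0,1,2$, composing arrows from left to right. The arrows are as follows.
\begin{itemize}
\item The generators of $C$ are loops at $1$, and the generators of $F$ are loops at $2$.
\item There are arrows $h_1,h_2\colon1\to2$ of degree $1$.
\item For $p=1,2$, there are arrows $m_p\colon0\to1$ of degree $1$ and $n_{p,1},\dots,n_{p,r}\colon0\to2$ of degree $L+2$.
\item Each vertex has a further loop of degree $1$. Let $a$ be the sum of these three loops.
\end{itemize}
We impose the relations of $C$ and $F$, the relations \eqref{relG}, the relations saying that $a$ commutes with every arrow, and
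\[
an_{p,i}=m_p(h_1-h_2)y_i\qquad(p=1,2,\ 1\le i\le r).
\]
All these relations are homogeneous. Writing $[a]$ for polynomials in $a$, we obtain
\[
\Theta\cong\begin{bmatrix}k[a]&C[a]^{\oplus2}&U^{\oplus2}\\0&C[a]&G[a]\\0&0&F[a]\end{bmatrix},
\qquad
U:=\frac{J[a]\oplus G[a]}{\{(ax,-\psi(x))\mid x\in J[a]\}},
\]
where the off-diagonal entries of the first row are shifted in degree by one.

The element $a$ acts injectively on every entry except possibly $U^{\oplus2}$. Suppose that $a$ annihilates the class of $(x,g)$ in $U$. Then $(ax,ag)=(ax',-\psi(x'))$ for some $x'$, and so $x'=x$ and $\psi(x)=-ag$. Write $x=x_0+ax_1$ with $x_0\in J$. Comparing coefficients gives $\psi(x_0)=0$ and $g=-\psi(x_1)$. Thus $(x,g)$ and $(x_0,0)$ have the same class.

Conversely, for $x_0\in\Ker\psi$, the class of $(x_0,0)$ is annihilated by $a$, and it vanishes only if $x_0=0$. Hence the annihilator of $a$ in $\Theta$ is a shift of $(\Ker\psi)^{\oplus2}$, lying in positive degrees.

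Let $R$ be the subalgebra $k\cdot1\oplus\Theta_{>0}$. It is connected and contains $a$ and its annihilator. It is generated by the arrows of $\Theta$, subject to the relations of $\Theta$ and the vanishing of the products of non-composable arrows. This presentation is finite and is computed from $\Pi$.
\end{proof}

Combining the two subsections, we obtain the second main theorem.

\begin{theorem}\label{thmB}
There is an algorithm which assigns to each instance $\Pi$ a finite graded quiver with two vertices and finitely many homogeneous relations with coefficients $\pm1$. Over every field $k$, they define a graded algebra $A$ with the following properties.
\begin{itemize}
\item[(1)] If $\Pi$ has no solution, then $\per A$ is silting-discrete, and its basic silting objects are the shifts of those in \eqref{list}.
\item[(2)] If $\Pi$ has a solution, then $\per A$ has a silting object $T$ with infinitely many basic silting objects between $T$ and $T[1]$.
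\end{itemize}
Consequently, no algorithm decides from a finite presentation of a graded algebra with two vertices whether its perfect derived category is silting-discrete.
\end{theorem}

\begin{proof}
Take $R$ and $a$ as in Proposition \ref{central}, and put $A:=\left[\begin{smallmatrix}\overline{R}&\overline{R}\\0&R\end{smallmatrix}\right]$. To present $A$, place a copy of the presentation of $R$ at each of two vertices and impose $a=0$ at the first. Then add an arrow of degree $0$ from the first vertex to the second which intertwines the two copies of each generator. This presentation does not depend on $k$ and has coefficients $\pm1$.

If $\Pi$ has no solution, then $I=0$ by Lemma \ref{kernel} and Proposition \ref{central}. Hence (1) follows from Proposition \ref{crit}(1). If $\Pi$ has a solution, then $I\ne0$ and every homogeneous component of $I$ has even dimension. Hence (2) follows from Proposition \ref{crit}(2) and its proof. The last assertion follows from Proposition \ref{pcp}.
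\end{proof}

\end{document}
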